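\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{que}{Question}

\newcommand{\co}{\mathcal O}
\newcommand{\cf}{\mathcal F}
\newcommand{\cl}{\mathcal L}
\newcommand{\cd}{\mathcal D}
\newcommand{\ca}{\mathcal A}
\newcommand{\cz}{\mathcal Z}
\newcommand{\ch}{\mathcal H}
\newcommand{\ce}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\dpp}{\mathbb P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}

\title{Smooth spectral varieties of commuting scalar\\ partial differential operators}
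\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$, $C$ an ample integral divisor with $h^0(X,\co_X(C))=1$, and $\cf$ an invertible sheaf. We prove that $(X,C,\cf)$ are the spectral data of a commutative algebra of scalar partial differential operators in $n$ variables, for a suitable order filtration, if and only if: 1) $C^n=1$; 2) the sheaves $\cf(-C),\ldots,\cf(-nC)$ have no cohomology; 3) the Hilbert scheme of $X$ has length at least $n+1$ at $[C]$. The algebra is unique up to a change of variables and a conjugation by a function. For $n=2$ the same conditions describe all complements of ample integral curves in smooth surfaces, other than the affine plane, which are spectra of rank one algebras with constant symbols.

No completion of the ring of operators is used. The examples include all symmetric powers of curves of positive genus, with explicit eigenfunctions, and blow-ups of simple $(1,2)$-polarised abelian surfaces. Godeaux surfaces do not occur.
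\end{abstract}

\section{Introduction}

By the theory of Burchnall, Chaundy and Krichever \cite{BC}, \cite{Kr}, a smooth projective curve with a point and a generic line bundle determines a commutative algebra of ordinary differential operators of rank one. Three substitutes for this statement are known in several variables. First, there are scalar operators of Calogero--Moser type \cite{ChV}, but their projective spectral varieties are singular; the restrictions on such varieties were studied in \cite{KOZ}, \cite{KuZ}. Second, the Baker--Akhiezer modules of Nakayashiki \cite{Na}, Mironov \cite{Mi} and Rothstein \cite{Ro} allow smooth varieties, but lead to matrix operators, of size $g!$ for a principally polarised abelian variety of dimension $g$. Third, Zheglov \cite{Zh} classified a large class of commutative subalgebras in a completion $\hat D$ of the ring of operators in two variables. The elements of $\hat D$ are scalar, but have infinite order in general.

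Kulikov and Zheglov \cite{KZ} reduced the construction of rank one subalgebras in $\hat D$ to the search for triples $(X,C,\cf)$, which they called pre-spectral data. They singled out the case where $X$ is smooth and $h^0(X,\co_X(C))=1$, and found such data on Godeaux surfaces. They asked for all surfaces of this kind and for the corresponding operators, and conjectured that always $q=p_g=0$.

In this paper we answer the analogous questions for \emph{differential} operators, in every dimension. The essential point is that the ring of differential operators has many filtrations with the same growth as the usual one. For example, both $\partial_1$ and the heat operator $\partial_2-\partial_1^2$ can be given order one. When all such filtrations are allowed, smooth spectral varieties appear, and theorem \ref{T:main} classifies the algebras having them. Apart from a cohomological condition on $\cf$ of the kind used in \cite{KZ}, there is exactly one new condition: the divisor $C$ must move in an infinitesimal family of length $n+1$. This forces $q>0$, the opposite of what was conjectured for $\hat D$. For surfaces we also prove that nothing is lost by assuming a filtration: the same conditions are necessary for the ring $\Gamma(X\setminus C,\co_X)$ to be isomorphic to any rank one algebra with constant symbols, unless it is a polynomial ring (theorem \ref{T:surfaces}).

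The construction of operators from geometric data is a variant of the construction of Baker--Akhiezer modules in \cite{Na}, \cite{Ro}. Rothstein starts from an $n$-dimensional base point free space of sections of $\co_C(C)$, that is, from first order deformations of $C$, and obtains matrices of size $C^n$. The scalar case is then possible only for $C\simeq\dpp^{n-1}$. We use deformations of higher order. The passage from a local algebra to a space of operators is the one used by Hassett and Tschinkel \cite{HT} for additive group actions on $\dpp^n$. Most of our work goes into the converse statements.

Our answer is a criterion and not a finite list of varieties. It says nothing about subalgebras of $\hat D$ which do not come from differential operators. Two open questions are stated at the end.

Section 2 contains the definitions and the classification theorem, which is proved in section 3. Section 4 treats algebras with constant symbols in two variables. Section 5 gives three series of examples.

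\section{Order filtrations and spectral data}

Let $k$ be an algebraically closed field of characteristic zero. Put $S=k[[x_1,\ldots,x_n]]$ and $D=S[\partial_1,\ldots,\partial_n]$. Let $\gm$ be the maximal ideal of $S$ and $K$ its field of fractions.

\begin{defin}
An \emph{order filtration} is an exhaustive filtration $S=D_0\subset D_1\subset\ldots$ of $D$ such that $D_mD_l\subset D_{m+l}$ and $D_m/D_{m-1}$ is a free left $S$-module of rank $\binom{m+n-1}{n-1}$. We put $D_m=0$ for $m<0$.
\end{defin}

The \emph{spectral module} of a commutative subalgebra $B\subset D$ is the right $B$-module $F=D/\gm D$. It is filtered by the spaces $F_m=D_m/\gm D_m$, of dimension $\binom{m+n}{n}$ for $m\ge0$. The class of $L\in D$ in $F$ is denoted by $[L]$.

\begin{defin}
\emph{Smooth data} $(X,C,\cf)$ consist of a smooth irreducible projective variety $X$ of dimension $n$, an ample integral divisor $C$ and an invertible sheaf $\cf$. We write $U=X\setminus C$ and $\cf(m)=\cf(mC)$.

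A \emph{realisation} of these data is a commutative subalgebra $B\subset D$, together with an order filtration, for which there are an isomorphism of algebras $B\simeq\Gamma(U,\co_X)$ and a compatible isomorphism of modules $F\simeq\Gamma(U,\cf)$ inducing
$$
B\cap D_m\simeq H^0(X,\co_X(m)),\qquad F_m\simeq H^0(X,\cf(m))\qquad(m\in\mathbb Z).
$$
Two realisations are \emph{equivalent} if they differ by a formal change of variables and a conjugation by a unit of $S$.
\end{defin}

Thus $X=\Proj\bigoplus_m(B\cap D_m)$, $C=\Proj\gr B$, and $\cf$ is the sheaf associated with $\bigoplus_mF_m$, as in \cite{KOZ}, \cite{KZ}. In particular, the spectral module has rank one.

\begin{rem}
For the usual filtration $\gr F$ is a polynomial ring, so $\cf|_C$ is the direct image of the structure sheaf under a finite map $\dpp^{n-1}\to C$. It is invertible only if $C\simeq\dpp^{n-1}$. This is why other filtrations are needed.
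\end{rem}

\begin{defin}
Let $\ch$ be the completed local ring of the Hilbert scheme of $X$ at the point $[C]$. We put $\ell(C)=\dim_k\ch\in\mathbb N\cup\{\infty\}$.
\end{defin}

\begin{thm}\label{T:main}
Smooth data $(X,C,\cf)$ with $h^0(X,\co_X(C))=1$ have a realisation if and only if
\begin{enumerate}
\item $C^n=1$;
\item $H^i(X,\cf(-jC))=0$ for all $i$ and for $1\le j\le n$;
\item $\ell(C)\ge n+1$.
\end{enumerate}
The realisation is unique up to equivalence.
\end{thm}

For $n=1$ conditions 1 and 3 are automatic, and we recover the classical correspondence for smooth curves of positive genus. Condition 2 is the Ulrich condition of \cite{ES}, for a polarisation which is not very ample.

The tangent space of $\ch$ is $H^0(C,\co_C(C))$. The assumption $h^0(X,\co_X(C))=1$ means that the connecting map
$$
\delta:H^0(C,\co_C(C))\to H^1(X,\co_X)
$$
is injective. So condition 3 implies $H^1(X,\co_X)\neq0$.

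\section{Infinitesimal families and Baker--Akhiezer modules}

In the three lemmas of this section we assume that $C^n=1$, $h^0(X,\co_X(C))=1$ and $\ell(C)\ge n+1$.

Let $R$ be a quotient of $\ch$ of length $n+1$, with maximal ideal $\gn$. Choose a basis $\epsilon_0=1,\epsilon_1,\ldots,\epsilon_n$ of $R$ such that all subspaces $I_j=\langle\epsilon_j,\ldots,\epsilon_n\rangle$ are ideals. Then $\gn I_j\subset I_{j+1}$. Take local equations of the universal divisor over $R$ on an affine covering $\{V_a\}$ of $X$, and divide them by their reductions modulo $\gn$. We get
$$
u_a=\sum_{i=0}^ns_{i,a}\epsilon_i,\qquad u_a=g_{ab}u_b,\qquad g_{ab}\in1+\Gamma(V_a\cap V_b,\co_X)\otimes\gn .
$$
Here $s_{i,a}\in\Gamma(V_a,\co_X(C))$, and $s_{0,a}=1$ is the section vanishing on $C$. The difference $s_{j,a}-s_{j,b}$ is a combination of $s_{0,b},\ldots,s_{j-1,b}$ with regular coefficients. Hence the equations $s_0=\ldots=s_{j-1}=0$ define subschemes
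$$
X=X_0\supset C=X_1\supset X_2\supset\ldots\supset X_{n+1},
$$
and $s_j$ is a global section of $\co_{X_j}(1)$.

\begin{lem}\label{L:flag}
For $j\le n$ the scheme $X_j$ is integral of dimension $n-j$, and $X_{n+1}=\emptyset$. For $j\le n-1$ the map $H^1(X,\co_X)\to H^1(X_j,\co_{X_j})$ is injective.
\end{lem}

\begin{proof}
Suppose that $X_0,\ldots,X_j$ are integral of the right dimensions, $1\le j\le n$. Kodaira vanishing and the restriction sequences give
\begin{equation}\label{E:kodaira}
H^i(X_l,\co_{X_l}(-m))=0\qquad(m>0,\ i<n-l,\ l\le j).
\end{equation}
Therefore $H^1(\co_X)\to H^1(\co_{X_l})$ is injective for $l\le\min(j,n-1)$. It is enough to show that $s_j\neq0$ on $X_j$. Indeed, for $j=n$ this says that $X_{n+1}=\emptyset$. For $j<n$ the scheme $X_{j+1}$ is then Cohen--Macaulay of dimension $n-j-1$ and of degree one with respect to $C$, hence integral.

Assume that $s_j=0$ on $X_j$. Let $\Lambda_l=\langle\epsilon_0^*,\ldots,\epsilon_{l-1}^*\rangle$, a submodule of $R^*=\mathrm{Hom}_k(R,k)$. We claim that for $l=j,j-1,\ldots,0$ there is $\lambda\in\epsilon_j^*+\Lambda_j$ such that
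$$
\gn\lambda\subset\Lambda_l,\qquad\lambda(u_a)|_{X_l}=0\ \text{ for all }a.
$$
For $l=j$ take $\lambda=\epsilon_j^*$. Let $\lambda$ have these properties for $l+1$. The congruence $t\lambda\equiv v(t)\epsilon_l^*\bmod\Lambda_l$, $t\in\gn$, defines a tangent vector $v\in(\gn/\gn^2)^*\subset H^0(\co_C(C))$. On $X_l$ we have $\lambda(u_a)=f_as_l$ with regular $f_a$, and
$$
\lambda(u_a)=\lambda(u_b)+v(g_{ab}-1)s_l .
$$
So the cocycle $v(g_{ab}-1)$, which represents $\delta(v)$, equals $f_a-f_b$ on $X_l$. By the injectivity of the restriction map and of $\delta$, we get $v=0$. Then the $f_a$ glue to a constant $c$, and $\lambda-c\epsilon_l^*$ has the required properties for $l$.

For $l=0$ we obtain $\gn\lambda=0$, that is, $\lambda\in k\epsilon_0^*$. This is impossible, since $j\ge1$.
\end{proof}

So $X_n$ is a reduced point $p$, and $s_n(p)\neq0$. We fix a chart $V_a$ containing $p$ and omit its index. The functions $z_i=s_i/s_n$, $0\le i<n$, are local coordinates at $p$.

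\begin{lem}\label{L:unique}
The algebra $R$ is Gorenstein. Either $\ch=R$, or $\ch$ is a quotient of $k[[t]]$. In particular, $R$ is the only quotient of $\ch$ of length $n+1$, also after an extension of the ground field.
\end{lem}

\begin{proof}
The case $n=1$ is clear, so let $n\ge2$. If $R$ is not Gorenstein, choose $\epsilon_{n-1},\epsilon_n$ in its socle. Then $s_{n-1},s_n$ are global sections without common zeros of a sheaf of degree one on the curve $X_{n-1}$. Hence $X_{n-1}\simeq\dpp^1$, and $H^1(\co_X)=0$ by lemma \ref{L:flag}, a contradiction.

Suppose the second assertion fails. Then $\ch$ has a quotient $R'$ of length $n+2$ whose maximal ideal $\mathfrak r$ needs at least two generators. Each maximal submodule of $N=(R')^*$ is dual to a quotient of length $n+1$, so it is cyclic. Hence $N$ has at most two generators. It is not cyclic, for otherwise $\mathfrak rN\simeq\mathfrak r$ would be a non-cyclic maximal submodule. Let $e_1,e_2$ generate $N$. Every non-zero $e\in\langle e_1,e_2\rangle$ generates the maximal submodule $ke+\mathfrak rN$, so the map
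$$
\mu_e:\mathfrak r/\mathfrak r^2\to\mathfrak rN/\mathfrak r^2N,\qquad t\mapsto te,
$$
is surjective. The annihilator of $e$ runs through all lines in the two-dimensional socle of $R'$. As $\dim\mathfrak r\ge3$, we have $\mathfrak r^2\neq0$, so one of these lines lies in $\mathfrak r^2$. For this line $\mu_e$ is bijective. Thus $\det\mu_e$ is a binary form of positive degree without non-trivial zeros, which is absurd.
\end{proof}

\begin{defin}
A \emph{phase} is a collection of series $\Phi_a\in\Gamma(V_a\setminus C,\co_X)[[x]]$ without constant terms such that $\Phi_a-\Phi_b\in\Gamma(V_a\cap V_b,\co_X)[[x]]$. Its \emph{Baker--Akhiezer modules} are
$$
M_m(\Phi)=\{\phi\in\Gamma(U,\cf)[[x]]\ :\ e^{-\Phi_a}\phi\in\Gamma(V_a,\cf(m))[[x]]\ \text{ for all }a\}.
$$
\end{defin}

These modules depend only on the polar part $\bar\Phi\in H^0(X,\co_X(*C)/\co_X)[[x]]$. We refine coverings when necessary.

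Let $\rho:S[[y_1,\ldots,y_n]]\to S\otimes R$ be a homomorphism of $S$-algebras with $\rho(y_i)\in S\otimes\gn$. It defines operators $P_1,\ldots,P_n\in D$ by the formula
$$
\rho(f(x+y))=f+\sum_{i=1}^n\epsilon_iP_i(f).
$$
We write $P^\alpha=P_1^{\alpha_1}\cdots P_n^{\alpha_n}$, and order the monomials in $z_0,\ldots,z_{n-1}$ lexicographically, so that $z_0>z_1>\ldots>z_{n-1}>1$.

\begin{lem}\label{L:triangular}
Assume that
\begin{equation}\label{E:compatible}
\rho\bigl(e^{\Phi_a(x+y)-\Phi_a(x)}\bigr)=h_au_a,\qquad h_a\in1+\Gamma(V_a,\co_X)[[x]]\otimes\gn .
\end{equation}
Then $P_iM_m(\Phi)\subset M_{m+1}(\Phi)$. For $\chi\in\hat\co_{X,p}[[x]]$ and $|\alpha|\le m$ we have
$$
z_0^me^{-\Phi}P^\alpha(e^{\Phi}\chi)=\chi(x,p)\,z_0^{m-|\alpha|}z_1^{\alpha_1}\cdots z_{n-1}^{\alpha_{n-1}}+(\text{greater monomials}).
$$
\end{lem}

\begin{proof}
The series $e^{-\Phi_a}P_i(e^{\Phi_a}\chi)$ is the coefficient of $\epsilon_i$ in $u_ah_a\rho(\chi(x+y))$. Therefore
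$$
e^{-\Phi_a}P_ie^{\Phi_a}=s_{i,a}+\sum_{j<i}s_{j,a}T_{ij},
$$
where the $T_{ij}$ are differential operators in $x$ with coefficients regular on $V_a$. This proves the first assertion. Near $p$ the same operator, multiplied by $z_0$, is $z_i+\sum_{j<i}z_jT_{ij}$, where $z_n=1$. The $T_{ij}$ commute with all $z_l$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{T:main}]
\emph{Step 1. Construction of the algebra.} Assume conditions 1--3. The sequences
\begin{equation}\label{E:restriction}
0\to\cf(m-1)|_{X_j}\to\cf(m)|_{X_j}\to\cf(m)|_{X_{j+1}}\to0
\end{equation}
show that $\cf(-l)|_{X_j}$ has no cohomology for $1\le l\le n-j$. Hence $H^*(X_j,\cf)\simeq H^*(p,\cf)$ for all $j$. In particular, $\cf$ has a unique section up to a factor, and this section does not vanish at $p$. By induction the same sequences give
$$
h^0(X,\cf(m))=\binom{m+n}{n},\qquad H^i(X,\cf(m))=0\qquad(i>0,\ m\ge0).
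$$

Write $\log u_a=\sum_{i\ge1}\xi_{i,a}\epsilon_i$, and put
\begin{equation}\label{E:phase}
\Phi_a=\sum_{i=1}^nx_i\xi_{i,a},\qquad\rho(y_i)=\epsilon_i .
\end{equation}
Then $\Phi$ is a phase, and \eqref{E:compatible} holds with $h_a=1$. The module $M_m=M_m(\Phi)$ consists of the sections of a formal deformation of $\cf(m)$. For $m\ge0$ we have $H^1(\cf(m))=0$, so $M_m$ is free over $S$, and evaluation at $x=0$ identifies $M_m/\gm M_m$ with $H^0(\cf(m))$. Let $\psi$ be a generator of $M_0$.

The operators $P_i$ are given by $\exp(\sum\epsilon_i\partial_i)=1+\sum\epsilon_iP_i$. Thus $P_i-\partial_i\in k[\partial_1,\ldots,\partial_{i-1}]$, and the $P^\alpha$ form a basis of $D$ over $S$. As $\rho$ is multiplicative, $P_if\in S+SP_1+\ldots+SP_i$ for $f\in S$. So
$$
D_m=\bigoplus_{|\alpha|\le m}SP^\alpha
$$
is an order filtration. By lemma \ref{L:triangular} the elements $P^\alpha\psi$, $|\alpha|\le m$, belong to $M_m$, and their values at $x=0$ are linearly independent. By Nakayama's lemma the map $L\mapsto L\psi$ is an isomorphism $D_m\simeq M_m$.

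For $b\in H^0(\co_X(m))$ there is thus a unique $L_b\in D_m$ with
$$
L_b\psi=b\psi .
$$
The map $b\mapsto L_b$ is an embedding of algebras. The map $[L]\mapsto(L\psi)(0)$ is a compatible filtered isomorphism $F\simeq\Gamma(U,\cf)$. Since $\psi(0)$ does not vanish along $C$, the inclusion $L_b\in D_m$ implies $b\in H^0(\co_X(m))$. We have obtained a realisation.

\smallskip
\emph{Step 2. The phase of a realisation.} Now let any realisation be given. The dimensions of the $F_m$ show that $C^n=1$. Put
$$
\psi=\sum_\alpha\frac{x^\alpha}{\alpha!}[\partial^\alpha]\in F[[x]]=\Gamma(U,\cf)[[x]].
$$
Then $(L\psi)(0)=[L]$, so $L\psi=\sum x^\alpha[\partial^\alpha L]/\alpha!$. In particular, the map $L\mapsto L\psi$ is injective and turns right multiplication by $b\in B$ into multiplication by the function $b$.

Choose $r$ with $\cf(r)$ very ample, and operators $Q_a\in D_r$ whose classes form a basis of $F_r$. Let $V_a$ be the affine set where the section $[Q_a]$ does not vanish. Define $\Phi_a$ by $Q_a\psi=e^{\Phi_a}[Q_a]$. Consider the sheaf of $\co_X\otimes S/\gm^N$-modules associated with the graded module $\bigoplus_mD_{m+r}/\gm^ND_{m+r}$. Its reduction modulo the nilpotent ideal $\gm$ is $\cf(r)$, so on $V_a$ it is generated by $Q_a$. This holds for every $N$, whence
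$$
D_m\psi\subset e^{\Phi_a}\Gamma(V_a,\cf(m))[[x]].
$$
Applying this to the operators $Q_b$, we see that $\Phi$ is a phase, and $D_m\psi\subset M_m(\Phi)$. Applying it to $PQ_a$, we get
\begin{equation}\label{E:simple}
e^{-\Phi_a}P(e^{\Phi_a})\in\Gamma(V_a,\co_X(C))[[x]]\qquad(P\in D_1).
\end{equation}
Note also that
\begin{equation}\label{E:immersion}
(\partial_v\bar\Phi)(0)\neq0\qquad(0\neq v\in k^n).
\end{equation}
Indeed, otherwise $[\partial_v]=(\partial_v\psi)(0)$ would belong to $H^0(\cf)=k[1]$.

\smallskip
\emph{Step 3. Condition 3.} For $P=\sum c_\alpha(x)\partial^\alpha$ define $\lambda_P:S[[y]]\to S$ by $\lambda_P(f)=\sum c_\alpha\partial_y^\alpha f|_{y=0}$. We have $\lambda_P(y_if)=\lambda_{[P,x_i]}(f)$ and $[D_1,x_i]\subset D_1$. So the common kernel of the $\lambda_P$, $P\in D_1$, is an ideal. Since $D_1$ is a direct summand of $D$, the quotient algebra $\cR$ is isomorphic to $\mathrm{Hom}_S(D_1,S)$ as an $S$-module, and is free of rank $n+1$. The $y_i$ are nilpotent in $\cR$.

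Let $w_a$ be the image of $e^{\Phi_a(x+y)-\Phi_a(x)}$ under $S[[y]]\to\cR$. Its coordinates are the series \eqref{E:simple}, so it has at most a simple pole along $C$. Also $w_a\equiv1\bmod(y)$, and the ratios $w_a/w_b$ are regular units. The products of the $w_a$ with local equations of $C$ therefore define compatible deformations of $C$ over the rings $\cR/\gm^N\cR$, trivial modulo $(y)$. We get a homomorphism $\ch\to\cR$ which takes the maximal ideal to $(y)$.

A tangent vector of $\cR/\gm\cR$ is a vector $v\in k^n$, and its image in $H^0(\co_C(C))$ is $(\partial_v\bar\Phi)(0)$. By \eqref{E:immersion} the map $\ch\to\cR/\gm\cR$ is surjective. Hence $\ell(C)\ge n+1$.

By Nakayama's lemma $S\otimes\ch\to\cR$ is surjective too. Lemma \ref{L:unique}, applied over $K$, gives $\cR=S\otimes R$. The projection $\rho:S[[y]]\to\cR$ satisfies \eqref{E:compatible}, because $w_a$ and $u_a$ define the same family of divisors. The corresponding operators $P_i$ belong to $D_1$.

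\smallskip
\emph{Step 4. Condition 2.} Apply lemma \ref{L:triangular} with $\chi=1$ and put $x=0$. We see that the classes $[P^\alpha]$ are linearly independent. So the $P^\alpha$, $|\alpha|\le m$, form a basis of $D_m$, and the sections $(P^\alpha\psi)(0)$ form a basis of $H^0(\cf(m))$. If $\psi(0)$ vanished at $p$, then by the same lemma all these sections would vanish at $p$, which is false for large $m$. So $\psi(0)$ does not vanish at $p$. Put $d=n-j$. The sections with $|\alpha|=m$ and $\alpha_1=\ldots=\alpha_{j-1}=0$ now show that, for $j\ge1$ and $m\ge0$, the image of $H^0(X,\cf(m))$ in $H^0(X_j,\cf(m))$ has dimension at least $\binom{m+d}{d}$. On the other hand, \eqref{E:restriction} gives the identity of polynomials $\chi(X_j,\cf(m))=\binom{m+d}{d}$.

We prove by induction on $d$ that $H^i(X_j,\cf(m))=0$ for $i>0$ and $m\ge-d$. This is clear for $d=0$. If it holds on $X_{j+1}$, then the dimensions just found show that $H^0(X_j,\cf(m))\to H^0(X_{j+1},\cf(m))$ is surjective for $m\ge1-d$. Hence $H^i(X_j,\cf(m-1))\simeq H^i(X_j,\cf(m))$ for these $m$ and $i>0$, and Serre vanishing completes the induction. As $\chi(X,\cf(m))=0$ for $-n\le m\le-1$, condition 2 follows.

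\smallskip
\emph{Step 5. Uniqueness.} Taking logarithms in \eqref{E:compatible}, we get $P_i(\bar\Phi)=\bar\xi_i$, where $\bar\xi_i$ is the polar part of $\{\xi_{i,a}\}$. Let $\mu$ be a linear functional on $H^0(\co_X(*C)/\co_X)$ vanishing on all $\bar\xi_i$. Then $\mu(\bar\Phi)\in\gm$ is annihilated by all $P_i$. Since $P_i(1)=0$, each $\partial_j$ is an $S$-linear combination of the $P^\alpha$ with $\alpha\neq0$. Hence $\mu(\bar\Phi)=0$. This means that
$$
\bar\Phi=\sum t_i(x)\bar\xi_i,\qquad t_i\in\gm .
$$
By \eqref{E:immersion} the $t_i$ are coordinates. In these coordinates the modules $M_m(\Phi)$ are those of Step 1, and $\psi$ differs from the function of Step 1 by a unit of $S$. By Nakayama's lemma $D_m\psi=M_m(\Phi)$, so $\psi$ determines both the algebra and the filtration.
\end{proof}

For surfaces condition 3 has the following explicit form.

\begin{prop}\label{P:second}
Let $n=2$, $C^2=1$ and $h^0(X,\co_X(C))=1$. Then $\ell(C)\ge3$ if and only if there is a non-zero $s\in H^0(C,\co_C(C))$ with $s\cdot\delta(s)=0$ in $H^1(C,\co_C(C))$.
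\end{prop}

\begin{proof}
The only Gorenstein local algebra of length three is $k[t]/(t^3)$. So by lemma \ref{L:unique} the inequality means that some non-zero first order deformation $1+t\xi_a$ extends to a deformation $1+t\xi_a+t^2\eta_a$, where $\eta_a\in\Gamma(V_a,\co_X(C))$. The condition on the $\eta_a$ is that $\eta_a-\eta_b-(\xi_a-\xi_b)\xi_b$ be regular. The cocycle $(\xi_a-\xi_b)\xi_b$ represents $s\cdot\delta(s)$, where $s$ is the polar part of $\{\xi_a\}$.
\end{proof}

\begin{rem}\label{R:hat}
For $n=2$ we get explicit subalgebras of the ring $\hat D$ of \cite{KZ}. In Step 1 take $\epsilon_i=t^i$, so that $P_1=\partial_1$ and $P_2=\partial_2+\frac12\partial_1^2$. The substitution
$$
x_1\mapsto x_1+x_2\partial_1,\qquad x_2\mapsto x_2,\qquad\partial_1\mapsto\partial_1,\qquad\partial_2\mapsto\partial_2-\tfrac12\partial_1^2
$$
is a homomorphism $D\to\hat D$. It takes $P^\alpha$ to $\partial^\alpha$, the ideal $\gm$ into $\gm\hat D$, and $S$ to operators with $\mathbf{ord}\le0$. So it induces a filtered isomorphism of spectral modules, and the image of $B$ has the spectral data $(X,C,\cf)$ for the filtration $\mathbf{ord}$ of \cite{KZ}.
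\end{rem}

\section{Algebras with constant symbols}

In this section no order filtration and no spectral sheaf are given in advance.

\begin{defin}
Give positive integer weights to $\partial_1,\ldots,\partial_n$. The \emph{symbol} $\sigma(L)\in K[\eta_1,\ldots,\eta_n]$ of an operator $L\in D_K=K\otimes_SD$ is its part of the highest weight. A commutative subalgebra $B\subset D$ has \emph{constant symbols} if, for some weights, $\sigma(B)\subset k[\eta_1,\ldots,\eta_n]$. It has \emph{rank one} if $D_K$ is a finitely generated $K\otimes_kB$-module of rank one, where $K$ acts on the left and $B$ on the right.
\end{defin}

We do not require the symbols to have no common zeros.

\begin{prop}\label{P:symbols}
If $R=k[t]/(t^{n+1})$ and $\epsilon_i=t^i$, then the algebra constructed in Step 1 above has rank one and has constant symbols for the weights $1,2,\ldots,n$.
\end{prop}

\begin{proof}
Lifts of generators of $\bigoplus F_m$ generate $\bigoplus D_m$ over $S\otimes\bigoplus(B\cap D_m)$, by Nakayama's lemma in each degree. The rank is one, since $C^n=1$.

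Consider the monomial valuation at $p$ for which $z_i$ has order $n-i$. The functions $s_i=z_i/z_0$, and hence the $\xi_i$, are homogeneous of order $-i$. The $\xi_i$ are algebraically independent. Write $\psi=e^\Phi\chi$ near $p$. The initial form of $e^{-\Phi}L_b\psi$ is $\sigma(L_b)(x,\xi)\chi(x,p)$. So $\sigma(L_b)(x,\xi)$ is the initial form of $b$, which does not depend on $x$.
\end{proof}

\begin{thm}\label{T:surfaces}
Let $n=2$, let $X$ be a smooth projective surface and $C$ an ample integral curve. The following conditions are equivalent:
\begin{enumerate}
\item $\Gamma(X\setminus C,\co_X)$ is isomorphic to a subalgebra $B\subset D$ of rank one with constant symbols;
\item either $X=\dpp^2$ and $C$ is a line, or $h^0(X,\co_X(C))=1$ and the conditions of theorem \ref{T:main} hold for some invertible sheaf $\cf$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $2\Rightarrow1$ follows from lemma \ref{L:unique} and proposition \ref{P:symbols}; for the plane take $k[\partial_1,\partial_2]$. Assume 1. We will construct an order filtration from the order of pole along $C$.

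\smallskip
\emph{Step 1. The module $M=D_K$ is invertible over $K\otimes B$.} A non-zero $\beta\in K\otimes B$ can be written as $\sum c_j\otimes b_j$ with linearly independent $\sigma(b_j)$. So it has a non-zero symbol $\sigma(\beta)\in K\otimes\gr B$, and $\sigma(\beta L)=\sigma(\beta)\sigma(L)$ for $L\in M$. In particular, $M$ is torsion free.

The left action of $D_K$ extends to the reflexive hull $M^{**}$, and $N=M^{**}/M$ has finite dimension over $K$. For such a module the Spencer resolution in two variables gives $\mathrm{Ext}^1_{D_K}(N,D_K)=0$. Hence $M^{**}=M\oplus N$ over $D_K$. Here $N$ is the $D_K$-torsion submodule, so it is stable under $K\otimes B$. As $M^{**}$ is torsion free over $K\otimes B$, we get $N=0$.

Thus $M=\Gamma(U_K,\cl)$ for an invertible sheaf $\cl$ on $X_K$. Twist $\cl$ so that the element $\psi=1\in M$ has neither a zero nor a pole along $C$. Put $M_m=H^0(X_K,\cl(m))$.

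\smallskip
\emph{Step 2. A reduction.} A derivation $\theta\in K\partial_1+K\partial_2$ acts on $\co_{X_K}$ through $K$. Let $\kappa(\theta)\in K\otimes H^1(X,\co_X)$ be the obstruction to the existence of a regular connection on $\cl$ along $\theta$. Suppose that $\theta\neq0$ and that such a connection $\theta_0$ exists. Then $\theta_0=\theta-\beta$ on $M$ for some $\beta\in K\otimes B$. If $\sigma(\beta)\neq\sigma(\theta)$, then $\theta_0$ strictly increases the weight of every non-zero element of $M$. This is impossible, because $\theta_0$ preserves the finite-dimensional space $M_0$. So
\begin{equation}\label{E:linear}
\kappa(\theta)=0\ \Longrightarrow\ \sigma(\theta)\in K\otimes W,\qquad W=\gr B\cap\langle\eta_1,\eta_2\rangle .
\end{equation}

If $\dim W=2$, then $B$ is a polynomial ring. So $X$ is rational and $\Pic X=\mathbb ZC$, that is, $C$ is a line in $\dpp^2$. Two cases remain.
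\begin{itemize}
\item[(a)] $W=0$. Put $\cd=D_K$ and $T=K\partial_1+K\partial_2$.
\item[(b)] $\dim W=1$. After a linear change of variables, $W=k\eta_2$ and $\eta_2=\sigma(\lambda)$ for some $\lambda\in B$. Put $\cd=K[\partial_1][\lambda]$, where $\lambda$ is central and acts on $M$ as an element of $B$. Put $T=K\partial_1$.
\end{itemize}
In both cases $M$ is a free $\cd$-module with the generator $\psi$; in case (b) this is seen on symbols. The action of $\cd$ commutes with $B$. By \eqref{E:linear}, $\kappa(\theta)\neq0$ for all non-zero $\theta\in T$.

\smallskip
\emph{Step 3. The filtration.} In a local trivialisation of $\cl$ an element $L\in\cd$ acts as $\sum f_\alpha\partial^\alpha$, where the $f_\alpha$ are functions on $X_K$ regular outside $C$, and only derivations from $T$ occur. Let $\deg L$ be the greatest order of pole of the $f_\alpha$ along $C$. The derivations annihilate a local equation of $C$ defined over $k$, and differential operators over the field $K(C)$ form a domain. So $\deg$ is additive on products. Let $\cd_m=\{L:\deg L\le m\}$, and let $\bar L$ denote the leading term of $L$ in $\ca=\gr\cd$. The elements of $\ca_m$ are differential operators $\cl|_C\to\cl(m)|_C$ along $T$. Those of order zero form a subspace $\cz_m\subset K\otimes H^0(\co_C(m))$, and $\cz=\bigoplus\cz_m$ is a commutative subring.

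Since $\cd_m\psi\subset M_m$, we have $\dim_K\cd_m=O(m^2)$. In particular, $\cd_0=K$. We claim that
\begin{equation}\label{E:strict}
\cd_m\psi=M_m\quad\text{for all }m.
\end{equation}
It suffices to show that no non-zero $a\in\ca_m$ annihilates $\bar\psi=\psi|_C$. This is clear if $\ca=\cz$.

Otherwise, taking commutators with the $x_i$, we find $a_1\in\ca_d$ of order one, $d>0$. If $z_1,z_2\in\cz_m$ were linearly independent, then $z_1/z_2$ would be transcendental over $K$. The elements $z_1^iz_2^ja_1^l$ would be linearly independent, and $\cd_m$ would have cubic growth. Hence $\dim\cz_m\le1$ for all $m$. The coefficients $[a_1,x_i]$ belong to $\cz_d$, so
$$
a_1=z\nabla,\qquad z\in\cz_d,
$$
where $\nabla$ is a rational connection on $\cl|_C$ along some non-zero $\theta\in T$. Any other homogeneous element $a_2$ of order one has the same direction $\theta$, since otherwise the elements $z^ia_1^ja_2^l$ would give cubic growth. By taking commutators with the $x_i$, we see that the highest part of an element $a\in\ca_m$ of order $r$ is $z'\theta^r$ with $z'\in\cz_m$. Further, $[a_1,z]=z\,\theta(z)\in\cz_{2d}$, so
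\begin{equation}\label{E:z}
\theta(z)\in Kz .
\end{equation}
Hence $a_1^r\in z^rK[\nabla]$. The element $z^ra-z'a_1^r$ has order less than $r$, and by induction on $r$ we get $a\in z'K[\nabla]$.

So if $a\bar\psi=0$, the rational sections $\nabla^j\bar\psi$ are linearly dependent over $K$. Pass to the normalisation $\tilde C_K$. The connection $\nabla$ can have poles only at the zeros of $z$. By \eqref{E:z}, the derivation $\theta$ preserves the maximal ideal of such a point. If $\nabla$ had a pole there, the sections $\nabla^j\bar\psi$ would have distinct orders at this point, and would be independent. Thus $\nabla$ is regular, and $\kappa(\theta)$ vanishes on $\tilde C_K$. But an ample curve generates the Albanese variety, so $H^1(\co_X)\to H^1(\co_{\tilde C})$ is injective. This contradicts Step 2 and proves \eqref{E:strict}. In particular,
\begin{equation}\label{E:volume}
\dim_K\cd_m\sim(C^2)\,m^2/2 .
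\end{equation}

\smallskip
\emph{Step 4. Generators of degree one.} A commutator with $x_i$ does not increase the degree. So in case (a) the least degree on $\cd\setminus K$ is attained by an operator $P$ of order one. Similarly, the least degree on $\cd\setminus K[P]$ is attained by an operator $Q$ with $[Q,x_1],[Q,x_2]\in K[P]$. Comparing the usual principal symbols, we see that $Q$ is congruent modulo $K[P]$ to a derivation transversal to $P$. In case (b) let $Q=\lambda$, and let $P$ be an element of least degree in $\partial_1+K[\lambda]$.

In both cases the monomials $P^iQ^j$ form a basis of $\cd$ over $K$, and $\bar P\in\cz$. Put $m_1=\deg P$ and $m_2=\deg Q$.

Suppose that the $\bar P^i\bar Q^j$ are linearly dependent. Then $\bar Q\in\cz$, since otherwise the monomials of a given degree have distinct orders. Write $m_1=ae$, $m_2=be$ with coprime $a,b$. The function $\bar Q^a/\bar P^b$ is algebraic over $K$, so it equals some $c\in K^*$. By the minimality of the degrees, $b>a\ge2$ in case (a), and $b\ge2$ in case (b).

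Define a second filtration on $\cd$ by $w(P^iQ^j)=im_1+jm_2$. It is a ring filtration, and its graded ring is the commutative polynomial ring $K[P,Q]$. This is clear in case (b). In case (a) the commutators $[Q,f]$, $f\in K$, and $[Q,P]$ lie in $K[P]+KQ$, where $w=\deg$ because $m_1\nmid m_2$. Their degrees are less than $m_2$ and $m_1+m_2$, because $\cz$ is commutative. The kernel of the map $K[P,Q]\to\cz$ is generated by the irreducible polynomial $G=Q^a-cP^b$.

Choose $i$ with $[P,x_i]\neq0$, and let $\Delta=[\,\cdot\,,x_i]$. Then $\Delta P\in K^*$ and $\Delta Q\in K[P]$, with $\Delta Q=0$ in case (b). So the leading part of $\Delta$ for $w$ is a non-zero multiple of $\partial/\partial P$ or of $P^j\partial/\partial Q$, and it lowers $w$ by at most $m_1$. It takes $G$ to a non-zero monomial. Let the $w$-leading form of $L\in\cd$ be divisible by $G$ exactly $N$ times, so that $Nbm_1\le w(L)$. Then the leading form of $\Delta^NL$ is not divisible by $G$. Therefore
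$$
\deg L\ge\deg\Delta^NL=w(\Delta^NL)\ge w(L)-Nm_1\ge(1-1/b)\,w(L).
$$
Together with \eqref{E:volume} this gives
$$
1\le C^2\le\frac{b^2}{(b-1)^2m_1m_2}=\frac{b}{(b-1)^2ae^2}.
$$
Hence $b=2$ and $a=e=1$, and we are in case (b). Replace $Q$ by $\lambda-cP^2$. The new operator has degree at most one, and $[Q,x_1]=-2cP$. So $\deg Q=1$ and $\bar Q\notin\cz$.

Thus we may always assume that the $\bar P^i\bar Q^j$ are linearly independent. Then \eqref{E:volume} gives $C^2=1/(m_1m_2)$. So $C^2=m_1=m_2=1$ and
$$
\cd_m=\bigoplus_{i+j\le m}KP^iQ^j .
$$

\smallskip
\emph{Step 5. Conclusion.} The operator $P$ is a connection on $\cl$ along some non-zero $\theta\in T$, with a simple pole along $C$. So $\delta(\bar P)=\pm\kappa(\theta)\neq0$. In particular, $H^1(\co_X)\neq0$ and $C$ is not rational. Hence $h^0(\co_C(C))=1$ and $\delta$ is injective, that is, $h^0(\co_X(C))=1$.

In case (b) the ring $\cd$ has an automorphism which fixes $K$ and $\lambda$ and takes $P$ to $\partial_1$. Using it, we assume that $P=\partial_1$ and $Q=\lambda-c\partial_1^2$, where $c$ may be zero. Let $K'$ be the algebraic closure of $K$, and $S'=K'[[x_1',x_2']]$. Embed $K$ in $S'$ by the Taylor expansion $f\mapsto f(x+x')$. In case (b) expand in the first variable only, and send $\lambda$ to $\partial/\partial x_2'$. Then $S'\otimes_K\cd$ is the ring of differential operators over $S'$. The submodules $S'\otimes_K\cd_m$ are stable under the commutators with the $x_i'$, so they form an order filtration.

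The algebra $B$ acts on $\cd\psi$ by right multiplications, so $K'\otimes_kB$ is embedded in $S'\otimes_K\cd$. Its spectral module is $K'\otimes_KM$. By \eqref{E:strict} we have a realisation of $(X_{K'},C_{K'},\cl_{K'})$, and theorem \ref{T:main} applies over $K'$. The number $\ell(C)$ does not depend on the ground field. Condition 2 is open on the Picard scheme, so it holds for some $\cf$ defined over $k$.
\end{proof}

\begin{cor}
Let $X$ be a Godeaux surface and $C$ an ample integral curve. Then $\Gamma(X\setminus C,\co_X)$ is not isomorphic to an algebra of differential operators in two variables of rank one with constant symbols. The data constructed in \cite{KZ} have no realisation in $D$.
\end{cor}

\begin{proof}
Here $H^1(X,\co_X)=0$, so $h^0(X,\co_X(C))=1$ implies $\ell(C)=1$.
\end{proof}

\section{Examples}

In this section $k=\mathbb C$. Let $\Gamma$ be a smooth projective curve of genus $g\ge1$, and let $\zeta^{-1}$ be a local parameter at a point $o\in\Gamma$. Recall the Baker--Akhiezer function of the first $n$ KP flows \cite{Kr}:
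$$
\psi_\Gamma(x,\gamma)=\exp\Bigl(\sum_{j=1}^nx_j\Omega_j(\gamma)\Bigr)\,
\frac{\theta(\mathbf a(\gamma)+\sum x_j\mathbf b_j+Z)\,\theta(Z)}{\theta(\mathbf a(\gamma)+Z)\,\theta(\sum x_j\mathbf b_j+Z)} .
$$
Here $\mathbf a$ is the Abel map with the base point $o$, and $\theta(Z)\neq0$. The abelian integral $\Omega_j=\zeta^j+O(\zeta^{-1})$ has no other poles, zero $a$-periods, and $b$-periods $2\pi i\,\mathbf b_j$. The zero divisor of $\theta(\mathbf a(\gamma)+Z)$ defines a sheaf $\mathcal N$ of degree $g$ such that $\mathcal N(-o)$ has no cohomology.

\begin{thm}\label{T:sym}
Let $X=\Sym^n\Gamma$ and $C=o+\Sym^{n-1}\Gamma$. Let $\cf$ be the sheaf of symmetric sections of $\mathcal N^{\boxtimes n}$. These data have a realisation with constant symbols: for every symmetric regular function $b$ on $(\Gamma\setminus o)^n$ there is a unique scalar differential operator $L_b$ such that
$$
L_b\psi=b\,\psi,\qquad\psi=\psi_\Gamma(x,\gamma_1)\cdots\psi_\Gamma(x,\gamma_n).
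$$
Conversely, if $C^n=1$, $h^0(X,\co_X(C))=1$ and $\ell(C)=\infty$, then $(X,C)$ is a pair of this form.
\end{thm}

\begin{proof}
The pull-back of $\co_X(C)$ to $\Gamma^n$ is $\co_\Gamma(o)^{\boxtimes n}$. So $C$ is ample, $C^n=1$ and $h^0(\co_X(C))=1$. For $1\le j\le n$ we have $h^0(\mathcal N(-jo))=0$ and $h^1(\mathcal N(-jo))=j-1$. By the K\"unneth formula the only possible cohomology of $\cf(-j)$ is $\Lambda^nH^1(\mathcal N(-jo))$, which is zero.

Moving the point $o$ gives a deformation of $C$ with $u=\prod(1-t\zeta(\gamma_i))$, where the product is over the points $\gamma_i$ close to $o$. After a rescaling of the $x_j$, the phase \eqref{E:phase} is $\sum_jx_j\sum_i\zeta(\gamma_i)^j$. So the product $\psi$ generates $M_0(\Phi)$, and the first assertion follows from theorem \ref{T:main} and proposition \ref{P:symbols}.

Conversely, if $\ell(C)=\infty$, then $\ch=k[[t]]$ by lemma \ref{L:unique}. Let $\Gamma$ be the normalisation of the component of the Hilbert scheme through $o=[C]$, and let $C_\gamma$ be the corresponding divisors. They have no common point, since $X_{n+1}=\emptyset$. So the universal divisor defines a morphism $f:X\to\Sym^d\Gamma$ with $f^*(o+\Sym^{d-1}\Gamma)=C$.

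The divisor $f(p)$ contains $o$ with multiplicity $n$. Suppose that $p\in C_\gamma$, and take the least $j$ with $X_{j+1}\subset C_\gamma$. Comparing degrees, we get $C_\gamma|_{X_j}=X_{j+1}$. So $\alpha=\co_X(C_\gamma-C)$ is trivial on $X_j$. The vanishing \eqref{E:kodaira} also holds after a twist by $\alpha$, and $j\le n-1$. Hence a trivialising section extends to $X$, and $\alpha$ is trivial. Thus $\gamma=o$ and $d=n$. Now $f$ is finite of degree $C^n=1$, so it is an isomorphism.
\end{proof}

For other characterisations of symmetric powers see \cite{MPP}, \cite{Sa}.

\begin{rem}
For $n=g$ we see that every Jacobian is birational to the spectral variety of an algebra of scalar operators of rank one. For $n<g$ the variety $X$ is of general type. For $n=2$ it has $q=g$ and $p_g=\binom g2$, contrary to the conjecture in \cite{KZ}; the case $g=1$ also shows that \cite[Prop.~4.1]{KZ} needs an additional hypothesis.

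As an illustration, let $n=2$ and let $\zeta^3$ be regular on $\Gamma\setminus o$. Then
$$
\partial_2\psi_\Gamma=(\partial_1^2+v)\psi_\Gamma,\qquad(\partial_1^3+\tfrac32v\partial_1+w)\psi_\Gamma=\zeta^3\psi_\Gamma,
$$
where $v,w$ is a finite-gap solution of the Boussinesq system. The first equation gives $2\,\partial_1\psi_\Gamma(\gamma_1)\,\partial_1\psi_\Gamma(\gamma_2)=(\partial_1^2-\partial_2+2v)\psi$. Hence the operator with the eigenvalue $\zeta(\gamma_1)^3+\zeta(\gamma_2)^3$ is
$$
\tfrac32\partial_1\partial_2-\tfrac12\partial_1^3-\tfrac32v\partial_1+2w-3v_{x_1}.
$$
\end{rem}

In the next two series $C$ moves only infinitesimally.

\begin{prop}
Every simple abelian surface $A$ with a polarisation of type $(1,2)$ has a blow-up $X$ at three points which carries data satisfying all conditions of theorem \ref{T:main}, with a smooth curve $C$ of genus three.
\end{prop}

\begin{proof}
Let $L$ define the polarisation. We use the following facts \cite[Ch.~6 and \S10.1]{BL}: $|L|$ is a pencil with four distinct base points; its general member $C$ is smooth of genus three; the group of translations preserving $L$ acts faithfully on $|L|$. The normal sheaf of $C$ in $A$ is $K_C$. The kernel of $\delta:H^0(K_C)\to H^1(\co_A)$ is spanned by a section $\omega_0$ vanishing at the base points.

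Let $p$ be a base point and $\omega$ a general element of the two-dimensional space $H^0(K_C-p)$. Its divisor $p+q_1+q_2+q_3$ is reduced. Let $X$ be the blow-up of $A$ at the $q_i$, with exceptional curves $E_i$. The strict transform of $C$, denoted again by $C$, has $C^2=1$. The space $H^0(\co_C(C))=H^0(\co_C(p))$ is spanned by $\omega$, and $\delta(\omega)\neq0$. So $h^0(\co_X(C))=1$.

The class $\delta(\omega)$ vanishes on $X\setminus C$. A complete curve in $X\setminus C$ would generate $A$, so $\delta(\omega)$ could not vanish on it. Thus there is no such curve, and $C$ is ample.

The dual of $H^1(\co_C(p))$ is $H^0(K_C-p)=\langle\omega,\omega_0\rangle$. Up to sign, the pairing of $\omega\cdot\delta(\omega)$ with $\omega'$ is $\delta(\omega)\cup\delta(\omega')\in H^2(\co_A)$. It vanishes for $\omega'=\omega$ and for $\omega'=\omega_0$. By proposition \ref{P:second}, $\ell(C)\ge3$.

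Put $\cf=\co_X(C+E_1+E_2)\otimes\alpha$ for a general $\alpha\in\Pic^0A$. Then $\cf(-C)$ has the same cohomology as $\alpha$, that is, none. The Serre dual of $\cf(-2C)$ is $L\otimes\alpha^{-1}(-E_1-E_2)$. It has no cohomology if $q_1,q_2$ impose independent conditions on a general translate of $|L|$. If they did not, the translation by $q_1-q_2\neq0$ would preserve every member of $|L|$, which is impossible.
\end{proof}

The last series is modelled on the tangential covers of Treibich and Verdier \cite{TV}. Let $(E,o)$ be an elliptic curve and $\ce$ the indecomposable unipotent bundle of rank $n+1$ on it. Let $H$ be the tautological class on $Y=\Proj\Sym\ce$, and let $Y_o$ be the fibre over $o$.

\begin{prop}
Let $n,d\ge2$, and let $X\in|dH+Y_o|$ be general. Then $X$ is smooth, the linear system $|H|_X|$ consists of one ample integral divisor $C$, and the conditions of theorem \ref{T:main} hold for $\cf=\co_X(dH)\otimes\alpha$, $0\neq\alpha\in\Pic^0E$. For $d\ge n+2$ the canonical class of $X$ is ample.
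\end{prop}

\begin{proof}
The filtration of $\ce$ gives a flag $Y=Y_0\supset\ldots\supset Y_n$ with $Y_{j+1}\in|H|_{Y_j}|$, where $Y_n$ is a section on which $H$ is trivial. For $j<n$ the set $Y_j\setminus Y_{j+1}$ contains no complete curve, since such a curve would split a non-trivial extension after a finite base change.

The bundle $(\Sym^d\ce)(o)$ is generated by its sections outside $o$. By Serre duality a vector $v\in\ce_o^*$ gives a base point of $|dH+Y_o|$ if and only if $v^d$ extends to a section of $\Sym^d\ce^*$. This means that $v$ is fixed by the unipotent monodromy of $\ce^*$. So the only base point is $Y_n\cap Y_o$. Since $X\cdot Y_n=1$, Bertini's theorem shows that $X$ is smooth.

The groups $H^i(Y,\co_Y(-jH-Y_o))$ vanish for $j\ge1$ and $i\le1$. Hence $X$ is connected and $h^0(\co_X(H))=h^0(\ce)=1$. Every subvariety of $X$ of positive dimension lies in some $Y_j$, $j<n$, and meets $Y_{j+1}$ in a non-empty divisor. So $C=X\cap Y_1$ is ample by Nakai's criterion. Also $C^n=H^n\cdot(dH+Y_o)=1$, and hence $C$ is integral.

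The bundle $\ce^*$ is the direct image of the Poincar\'e bundle on $E\times\Spec k[t]/(t^{n+1})$. So the tautological section of $\ce^*\otimes\co_X(H)$ is a deformation of $C$ over $k[t]/(t^{n+1})$. Its first order term has a non-zero class in $H^1(\co_E)\subset H^1(\co_X)$, whence $\ell(C)\ge n+1$.

For $1\le j\le n$ the sheaves $\co_Y((d-j)H)\otimes\alpha$ and $\co_Y(-jH-Y_o)\otimes\alpha$ have no cohomology, which gives condition 2. Finally, $K_X=(d-n-1)H+Y_o$.
\end{proof}

\begin{que}
Which pairs $(X,C)$ with $\ell(C)<\infty$ and a generically finite Albanese map occur in theorem \ref{T:main}?
\end{que}

\begin{que}
Does theorem \ref{T:surfaces} remain true without the assumption on the symbols? Does it have an analogue for $n\ge3$ and smooth $C$?
\end{que}

\end{document}
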